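\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Limits to the manipulation of spin dephasing in InAs quantum wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range over which the spin dephasing time $\tau$ of a Rashba quantum wire can be tuned by turning the electric field is determined analytically, for weak spin polarization and general spin-conserving scattering. We show that the standard deviation $\Delta$ of the Larmor frequency, proposed earlier as the measure of the dephasing, gives only a lower bound on $\tau$. We then introduce a different measure of the inhomogeneous broadening. In a strong magnetic field and in the motional narrowing regime, it gives the longest $\tau$ that any scattering can produce at each field angle, and we construct the scattering that attains this limit. For nondegenerate electrons and perpendicular Rashba and applied fields the limit is $\sqrt\pi\,\omega^2/\Omega^3$, with $\omega$ the Larmor frequency and $\Omega$ the rms Rashba frequency. It exceeds $1/\Delta$ by the factor $\sqrt{\pi/2}\,\omega/\Omega$.
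\end{abstract}
\maketitle

The spin transistor of Datta and Das~\cite{datta} made the electrical control of spin coherence a central aim of semiconductor spintronics~\cite{review}. Quantum wires are well suited to it, because gates can change the direction of the Rashba effective magnetic field (REMF)~\cite{rashba} as well as its size. Cheng, Weng and Wu~\cite{cheng} solved the kinetic Bloch equations of a single-subband InAs wire numerically. They found that the spin dephasing time (SDT) rises steeply as the REMF is turned perpendicular to the applied magnetic field (AMF). Since their curves resemble those of $1/\Delta$, they proposed $\Delta$ as the quantity that controls the dephasing. Here we determine how far this manipulation can be taken.

The dephasing in such wires is of the D'yakonov-Perel' type~\cite{dp}, whose suppression by a magnetic field goes back to Ivchenko~\cite{ivchenko}. The wire calculation has been extended numerically to several subbands~\cite{lu}, and the crossover from weak to strong scattering has been treated for particular scattering models~\cite{szolnoki,kakoi}. The work closest to ours is that of Zhou, Yu and Wu~\cite{zhou} on (110) quantum wells in a strong AMF perpendicular to the spin-orbit field, later extended to finite polarization~\cite{yu}. They showed, perturbatively for elastic scattering and numerically in general, that the dephasing rate has one term that decreases with the scattering and one that increases with it. The SDT therefore has a peak, whose height in our notation is of order $\omega^2/\Omega^3$. However, the two terms contain different relaxation times, with a ratio that depends on the mechanism, so their formula does not limit what other scattering could achieve. In this paper we show that in a wire the two terms cannot be reduced independently. This gives an upper limit on the SDT at every angle, with a sharp constant and without a relaxation-time approximation. We also prove a lower limit that holds for all scattering. To our knowledge neither limit has been obtained before.

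We use the model of Ref.~\cite{cheng}, with only the lowest subband occupied, and set $\hbar=1$. The AMF points along ${\bf e}_B$ and gives the Larmor frequency $\omega=|g|\mu_BB$. The REMF gives a precession frequency $\xi_k=\alpha_0Ek$ about an axis at an angle $\theta\in[0,90^\circ]$ to ${\bf e}_B$. The total precession vector is
\begin{equation}
{\bf b}_k=(\omega+h_k)\,{\bf e}_B+\sqrt2\,y_k\,{\bf e}_R ,
\end{equation}
where $h=\xi\cos\theta$, $y=\xi\sin\theta/\sqrt2$, and ${\bf e}_R$ is a unit vector normal to ${\bf e}_B$. If the wire is perpendicular to the AMF, $\theta$ follows the direction of the electric field. If it is parallel to the AMF, $\theta=90^\circ$ for every such direction. Both configurations of Ref.~\cite{cheng} are thus covered. We take a finite wire and a symmetric momentum cutoff, so that $k$ has finitely many values. No estimate below depends on their number.

The scattering terms of the kinetic Bloch equations for the spin density matrix $\rho_k$ have the form~\cite{review,lu}
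\begin{equation}
\tfrac12\sum_{k'}\bigl[P_{k'k}\{1-\rho_k,\rho_{k'}\}-P_{kk'}\{1-\rho_{k'},\rho_k\}\bigr],
\end{equation}
where $P_{kk'}$ is the rate from $k$ to $k'$. For weak polarization we put $\rho_k=f_k+\epsilon f_k(1-f_k)\,{\bf u}_k\cdot\boldsymbol\sigma$, with $f_k$ the Fermi function, and keep the first order in $\epsilon$. The Hartree-Fock term is a commutator of two density matrices and is of second order. The Coulomb part of $P$ depends on the collision partner through a trace that is unchanged at first order. For impurity, phonon and Coulomb scattering alike, detailed balance makes $P_{kk'}f_k(1-f_{k'})$ symmetric in $k$ and $k'$. One obtains
\begin{align}
\dot{\bf u}_k&={\bf b}_k\times{\bf u}_k-(C{\bf u})_k, \label{eq:bloch}\\
(C{\bf u})_k&=w_k^{-1}\sum_{k'}W_{kk'}({\bf u}_k-{\bf u}_{k'}).
\end{align}
Here $w_k=f_k(1-f_k)/Z$ is normalized to $\sum_kw_k=1$, and $W_{kk'}=P_{kk'}f_k(1-f_{k'})/Z$. The only structural properties of the scattering that we use are
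\begin{equation}
W_{kk'}=W_{k'k}=W_{-k,-k'}\ge0 . \label{eq:W}
\end{equation}

We write $\langle a\rangle=\sum_kw_ka_k$, $(a,b)=\langle a^\dagger b\rangle$ and $\|a\|^2=(a,a)$. The operator $C$ is self-adjoint, with
\begin{equation}
D[a]\equiv(a,Ca)=\tfrac12\sum_{kk'}W_{kk'}|a_k-a_{k'}|^2 .
\end{equation}
The rms Rashba frequency is $\Omega=\|\xi\|$. The tilt of the precession axis is measured by $\beta=\|y\|/\omega=\Omega\sin\theta/(\sqrt2\omega)$. The mean momentum relaxation rate of the spins is $\gamma_p=D[\xi]/\Omega^2$. The slowest relaxation rate, $\gamma_0\le\gamma_p$, is the lowest eigenvalue of $C$ on functions of zero mean. In the basis ${\bf e}_\pm=(\pm{\bf e}_R-i{\bf e}_B\times{\bf e}_R)/\sqrt2$, ${\bf e}_0=-{\bf e}_B$, ordered $(+,0,-)$, Eq.~(\ref{eq:bloch}) reads $\dot{\bf u}=(iH-C){\bf u}$ with
\begin{equation}
H=\begin{pmatrix}\omega+h&y&0\\ y&0&y\\ 0&y&-\omega-h\end{pmatrix}.
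\end{equation}

An initial difference between the chemical potentials of the two spin states makes ${\bf u}_k(0)$ independent of $k$. We take ${\bf u}_k(0)={\bf e}_+$, whose real and imaginary parts are the two polarizations transverse to the AMF. The decay need not be exponential. We therefore define the SDT through the precessing polarization retained over a time $T$,
\begin{equation}
R(T)=\max_\nu\Bigl|\int_0^\infty\frac{dt}{T}\,e^{-t/T-i\nu t}\,({\bf e}_+,{\bf u}(t))\Bigr| ,
\end{equation}
and let $\tau$ be the first $T$ at which $R=1/2$. A signal $e^{i\nu_0t-t/\tau}$ has $R=1/(1+T/\tau)$, so this is the usual SDT when the decay is exponential.

Reference~\cite{cheng} follows the incoherently summed coherence instead of the net polarization. Since $d\|{\bf u}\|^2/dt=-2D[{\bf u}]$, we have $\int_0^\infty\|{\bf u}-\langle{\bf u}\rangle\|^2dt\le1/(2\gamma_0)$. The two signals therefore agree over most of the decay in the motional narrowing regime $\gamma_0\tau\gg1$.

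Our results involve the deviation of the precession frequency $|{\bf b}_k|$ from its mean. To second order in $\xi$ it is
\begin{equation}
\delta_k=h_k+(y_k^2-\langle y^2\rangle)/\omega ,
\end{equation}
and $\Delta=\|\delta\|$ is the strong-field form of the standard deviation used in Ref.~\cite{cheng}. The first result is the exact inequality
\begin{equation}
\frac1R\le1+\beta^2+\frac{\beta^2\omega T}{2}
+\Bigl(\Omega^2\cos^2\theta+\frac{2\langle y^4\rangle}{\omega^2}\Bigr)T^2 , \label{eq:floor}
\end{equation}
valid for all fields, angles and times and for every $W$ obeying Eq.~(\ref{eq:W}). For nondegenerate electrons $w$ is Maxwellian; in evaluating its averages we neglect the cutoff and the level spacing. Then $\Delta^2=\Omega^2\cos^2\theta+2\beta^4\omega^2$, and the right side is at most $1+\beta^2+\Delta T/\sqrt8+3\Delta^2T^2$. Hence
\begin{equation}
\tau>1/(2\Delta)\qquad\mbox{for }\omega\ge3\Omega . \label{eq:floor2}
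\end{equation}
Thus no scattering shortens the SDT below the collisionless scale $1/\Delta$ by more than a factor of two.

The upper limit is governed by a different measure of the broadening. Let $J(x)=\sum_{k:\,\xi_k>x}w_k\delta_k$, and define
\begin{equation}
\Lambda=\frac1\Omega\int\bar J(x)\,dx,\quad
\bar J(x)=\sqrt{\frac{J(x)^2+J(-x)^2}{2}} . \label{eq:Lambda}
\end{equation}
Consider all $W$ whose momentum relaxation rate $\gamma_p$ is at most a given $\gamma$, and put
\begin{equation}
\Gamma_c=\min_{0<\gamma'\le\gamma}\Bigl(\frac{\Lambda^2}{\gamma'}+\beta^2\gamma'\Bigr). \label{eq:Gc}
\end{equation}
The minimum is at $\gamma_*=\min(\gamma,\Lambda/\beta)$. Our main result is
\begin{equation}
\max_W\tau=\frac{1+o(1)}{\Gamma_c} \label{eq:main}
\end{equation}
at every angle, in the regime
\begin{equation}
\frac\Omega\omega\ll1,\quad \frac{\Gamma_c}{\gamma_0}\ll1,\quad
\min\Bigl\{\frac\gamma\omega,\frac{\gamma\Gamma_c}{\beta^2\omega^2}\Bigr\}\ll1 . \label{eq:regime}
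\end{equation}
That is, $\tau\Gamma_c$ can exceed 1 only by an amount that vanishes with these three ratios, and an explicit $W$ in this regime has $\tau\Gamma_c\to1$.

The upper limit has the following quantitative form. For every $W$ with $\gamma_p\le\gamma$ and every $T\ge1/\gamma$ with $R(T)\ge1/2$,
\begin{equation}
1/R-1\ge(1-A\eta)\,\Gamma_cT , \label{eq:ceiling}
\end{equation}
where
\begin{align}
\eta={}&\frac\Omega\omega+\frac1{\Lambda T}
+\min\Bigl\{\Bigl(\frac\gamma\omega\Bigr)^{1/2},\Bigl(\frac{\gamma}{\beta^2\omega^2T}\Bigr)^{1/4}\Bigr\}\nonumber\\
&+\min\bigl\{(1-R)^{1/2},(\gamma_0T)^{-1/2}\bigr\}. \label{eq:eta}
\end{align}
The constant $A$, like those in the $O(\cdot)$ estimates below, depends only on the shape of $w$, through $\max|\xi|/\Omega$ and
\begin{equation}
c=\bigl(\langle|\xi|^3\rangle-\langle|\xi|\rangle\Omega^2\bigr)/\Omega^3>0 .
\end{equation}
It is independent of $W$, $\theta$, $B$ and $E$.

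The origin of the limit is as follows. To average the frequency $\delta$, scattering must carry the spins across the distribution of $\xi$. Every change of $\xi$, however, also turns the precession axis and so costs coherence. The quantity $\Lambda$ measures the least transport needed for the averaging. It is a parity-symmetric version of the Kantorovich norm of optimal transport, which is known to govern the optimal design of conductors~\cite{bouchitte} and minimal dissipation in Markov dynamics~\cite{vanvu}. We borrow its description by a test function of bounded slope.

Define $F$ by $F(0)=0$ and $F'=J/\bar J$, with $F'=0$ where $\bar J=0$. Then $F'(x)^2+F'(-x)^2\le2$, and the Schwarz inequality gives
\[
[F(x)-F(x')]^2+[F(-x)-F(-x')]^2\le2(x-x')^2 .
\]
Because $w$ and $W$ are even, every real odd function $X_k$ satisfies
\begin{equation}
D[F(X)]\le D[X],\qquad \|F(X)\|\le\|X\| . \label{eq:contract}
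\end{equation}
Since $\langle\delta\rangle=0$, summation by parts gives $\langle a(\xi)\delta\rangle=\int a'J\,dx$ for any Lipschitz function $a$. In particular,
\begin{equation}
\langle F(\xi)\delta\rangle=\int\frac{J^2}{\bar J}\,dx=\Omega\Lambda , \label{eq:dual}
\end{equation}
so $\Lambda\le\Delta$. Also, $\bar J^2$ is the sum of the squares of the even and odd parts of $J$. Taking $a=x$ and $a=|x|$ therefore yields
\begin{equation}
\Lambda\ge\Omega\cos\theta,\qquad\Lambda\ge c\beta^2\omega . \label{eq:size}
\end{equation}
It follows that $\max|h|$ and $\max y^2/\omega$ are $O(\Lambda)$. At $\theta=90^\circ$, $J$ is odd and is nonnegative for $x>0$, so the second relation is an equality.

We now derive Eq.~(\ref{eq:ceiling}). We may assume that $\eta$ is small, since otherwise the inequality is trivial for large enough $A$. Put $p=1/T$ and $S=p+C$, so that $p\le\eta\Lambda$ and $p\le\gamma$. With the maximizing $\nu$, let
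\[
{\bf U}=p\int_0^\infty e^{-(p+i\nu)t}{\bf u}(t)\,dt,\qquad m=\langle U_+\rangle .
\]
Then $|m|=R$, and $[S+i(\nu-H)]{\bf U}=p\,{\bf e}_+$ has the components
\begin{align}
SU_+&=p+i(\omega+h-\nu)U_++iyU_0, \label{eq:plus}\\
SU_0&=-i\nu U_0+iY,\qquad Y\equiv y(U_++U_-), \label{eq:zero}\\
SU_-&=-i(\omega+h+\nu)U_-+iyU_0 . \label{eq:minus}
\end{align}
The largest $|{\bf u}_k|$ cannot grow under Eq.~(\ref{eq:bloch}), so $|{\bf U}_k|\le1$. The real part of the scalar product with ${\bf U}$ gives
\begin{equation}
p\|{\bf U}\|^2+D[{\bf U}]=p\,{\rm Re}\,m\le pR . \label{eq:balance}
\end{equation}
Hence $\|U_+-m\|^2$ is at most $R-R^2$ and also at most $p/\gamma_0$, so
\begin{equation}
\|U_+-m\|\le\eta . \label{eq:flat}
\end{equation}

First we locate $\nu$. The average of Eq.~(\ref{eq:plus}) gives
\[
R\,|\nu-\omega|\le2p+\max|h|+\max|y|\,\|U_0\| .
\]
With $\|U_0\|\le1$ this shows $\nu=\omega+O(\Omega)$. Equation~(\ref{eq:zero}) then gives $\|U_0\|\le\|Y\|/\nu=O(\beta)$, and inserting this improves the estimate to $\nu=\omega+O(\Lambda)$. The imaginary part of the product of Eq.~(\ref{eq:minus}) with $U_-$ gives $\|U_-\|=O(\beta^2)$.

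Second, we show that the spins follow the tilt of the axis. Let $r=U_0-Y/\nu$, so that $SU_0=-i\nu r$. We take the product with $r$ and use that $(U_0,SU_0)$ is real:
\[
\nu^2\|r\|^2=|{\rm Im}(Y,SU_0)|\le\sqrt{(Y,SY)(U_0,SU_0)} .
\]
From $|{\bf U}_k|\le1$ we have
\[
|Y_k-Y_{k'}|\le\sqrt2\,\bigl(|y_k-y_{k'}|+\max|y|\,|{\bf U}_k-{\bf U}_{k'}|\bigr).
\]
Together with $D[y]=\beta^2\omega^2\gamma_p$ and $D[{\bf U}]\le p\le\gamma$, this gives $(Y,SY)=O(\beta^2\omega^2\gamma)$. Moreover, $(U_0,SU_0)$ is at most $(Y,SY)/\nu^2$ by Eq.~(\ref{eq:zero}) and at most $p$ by Eq.~(\ref{eq:balance}). These two bounds produce the two entries of the first minimum in Eq.~(\ref{eq:eta}), so $\|r\|=O(\beta\eta)$. With Eq.~(\ref{eq:flat}) and the estimates for $\nu$ and $U_-$ we obtain, in norm,
\begin{equation}
U_0=m\,y/\omega+O(\beta\eta). \label{eq:tilt}
\end{equation}
We insert Eqs.~(\ref{eq:flat}) and (\ref{eq:tilt}) into Eq.~(\ref{eq:plus}) and subtract the mean, using $\langle CU_+\rangle=0$. This gives, again in norm,
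\begin{equation}
CU_+=im\,\delta+O(\Lambda\eta). \label{eq:poisson}
\end{equation}

Third, we bound the dissipation. Let $X$ be any real odd function with $\|X-\xi\|=O(\Omega\eta)$. By Eqs.~(\ref{eq:dual}) and (\ref{eq:poisson}) and the bounded slope of $F$,
\[
(F(X),CU_+)=im\Omega\Lambda+O(\Omega\Lambda\eta).
\]
The Schwarz inequality for $D$ and Eq.~(\ref{eq:contract}) then imply
\begin{equation}
D[X]\,D[U_+]\ge[1-O(\eta)]\,R^2\Omega^2\Lambda^2 . \label{eq:key}
\end{equation}
One admissible choice is $X=\xi$, with $D[X]\le\gamma\Omega^2$. By Eq.~(\ref{eq:tilt}), another is the odd part of $(\Omega/\beta)\,{\rm Re}(U_0/m)$, with $D[X]\le\Omega^2D[U_0]/(\beta R)^2$. The two choices give, with a common factor $\kappa=1-A\eta$,
\begin{equation}
D[U_+]\ge\frac{\kappa R^2\Lambda^2}{\gamma},\quad
D[U_+]D[U_0]\ge\kappa R^4\beta^2\Lambda^2 . \label{eq:product}
\end{equation}
(The second is trivial for $\beta=0$.) The product inequality contains no scattering rate. It is the reason why the two dephasing channels cannot be reduced independently.

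Now write $D[U_+]=\kappa R^2\Lambda^2/\gamma'$. Then $\gamma'\le\gamma$ and $D[U_0]\ge R^2\beta^2\gamma'$, so $D[{\bf U}]\ge\kappa R^2\Gamma_c$. Since $\|{\bf U}\|\ge R$, Eq.~(\ref{eq:balance}) gives $R^2(p+\kappa\Gamma_c)\le pR$. This is Eq.~(\ref{eq:ceiling}).

In the regime (\ref{eq:regime}), $\eta$ is small for all $T\ge1/\Gamma_c$. For its second term this follows from $\Gamma_c/\Lambda\le2\max(\beta,\Lambda/\gamma)$ and $\Lambda^2/\gamma^2\le\Gamma_c/\gamma_0$. If $\tau>1/\Gamma_c$, we apply Eq.~(\ref{eq:ceiling}) at $T=\min(\tau,2/\Gamma_c)$ and find $\tau\Gamma_c\le1+O(\eta)$. This is the upper half of Eq.~(\ref{eq:main}). The condition on $\gamma_0$ is not needed while the loss $1-R$ is small, because the last term of Eq.~(\ref{eq:eta}) is then small anyway.

The lower bounds on $\tau$ follow from a variational identity familiar from the theory of nonreversible Markov processes~\cite{lqsy}. With $N=H-\nu$, the Hermitian part of $(S-iN)^{-1}$ is $(S+NS^{-1}N)^{-1}$. For any $\nu$ and any trial function $\Phi=(1,\Phi_0,\Phi_-)$, the Schwarz inequality therefore gives
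\begin{equation}
1/R\le T\bigl[(\Phi,S\Phi)+(N\Phi,S^{-1}N\Phi)\bigr]. \label{eq:var}
\end{equation}

To obtain Eq.~(\ref{eq:floor}) we take $\nu=\omega$, $\Phi_0=(\omega+C)^{-1}y$ and $\Phi_-=0$. Then
\[
N\Phi=(h+y\Phi_0,\ C\Phi_0,\ y\Phi_0).
\]
The spectral decomposition of $C$ gives $\|\Phi_0\|\le\beta$ and
\[
(C\Phi_0,S^{-1}C\Phi_0)\le D[\Phi_0]\le\beta^2\omega/4 .
\]
For the first and third components we use $S^{-1}\le T$; the cross term vanishes because $h$ is odd and $y\Phi_0$ is even. The matrix $\omega(\omega+C)^{-1}$ is stochastic and preserves $w$, so Jensen's inequality gives $\langle\Phi_0^4\rangle\le\langle y^4\rangle/\omega^4$. Hence $\|y\Phi_0\|^2\le\langle y^4\rangle/\omega^2$. Adding the terms yields Eq.~(\ref{eq:floor}).

To reach the upper limit we take instead
\[
\nu=\omega(1+\beta^2),\quad \Phi_-=\frac{y^2}{\nu(\omega+\nu)},\quad \Phi_0=\frac{y(1+\Phi_-)}{\nu}.
\]
The components of $N\Phi$ are now $\delta+O(\beta^2\Lambda)$, zero, and $\Phi_-(y^2/\nu-h)=O(\beta^2\Lambda)$. As functions of $y$, $\Phi_0$ and $\Phi_-$ have slopes $[1+O(\beta^2)]/\omega$ and $O(\beta)/\omega$. Therefore
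\begin{align*}
(\Phi,S\Phi)&\le[1+O(\beta^2)]\,(p+\beta^2\gamma_p),\\
(N\Phi,S^{-1}N\Phi)^{1/2}&\le(\delta,C^{-1}\delta)^{1/2}+O(\beta^2\Lambda\sqrt T).
\end{align*}
Let
\begin{equation}
\Gamma_W=(\delta,C^{-1}\delta)+\beta^2\gamma_p , \label{eq:GW}
\end{equation}
which is the operator form of the two-term rate of Ref.~\cite{zhou}. Equations~(\ref{eq:contract}) and (\ref{eq:dual}) give $(\delta,C^{-1}\delta)\ge\Lambda^2/\gamma_p$, so $\Gamma_W\ge2\beta\Lambda$. For $T\le1/\Gamma_W$ we thus have $\beta^2\Lambda T\le\beta/2$, and Eq.~(\ref{eq:var}) becomes $1/R\le1+\Gamma_WT+O(\beta)$. Hence, for every $W$,
\begin{equation}
\tau\ge[1-O(\beta)]/\Gamma_W . \label{eq:lower}
\end{equation}

It remains to find a $W$ with $\Gamma_W=\Gamma_c$. Order the states by $\xi_j$, and let $\bar J_j$ be the value of $\bar J$ between $\xi_j$ and $\xi_{j+1}$. Connect only neighboring states, with
\begin{equation}
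W^*_{j,j+1}=\frac{\lambda\bar J_j}{\xi_{j+1}-\xi_j},\qquad\lambda=\frac{\gamma_*\Omega}{\Lambda}. \label{eq:opt}
\end{equation}
This obeys Eq.~(\ref{eq:W}), and $D[\xi]=\lambda\Omega\Lambda$, so $\gamma_p=\gamma_*$. For every real $a$ we have $(a,CF)=\lambda\int a'J\,dx=\lambda(a,\delta)$, that is, $CF(\xi)=\lambda\delta$. Thus $(\delta,C^{-1}\delta)=\Omega\Lambda/\lambda=\Lambda^2/\gamma_*$, and $\Gamma_W=\Gamma_c$.

To satisfy the condition on $\gamma_0$ as well, we use $(1-s)W^*_{kk'}+s\gamma_*w_kw_{k'}$ with $s=(\Gamma_c/\gamma_*)^{1/2}$. Here $s\le\sqrt2\max(\beta,\Lambda/\gamma)$ is small. The admixture leaves $\gamma_p$ unchanged, gives $\gamma_0\ge\Gamma_c/s$, and raises $\Gamma_W$ by at most the factor $1/(1-s)$. With Eq.~(\ref{eq:lower}), this completes the derivation of Eq.~(\ref{eq:main}).

The dependence on the direction of the electric field can now be read off. For nondegenerate electrons $J(x)=\Omega^2w(x)[\cos\theta+x\sin^2\theta/(2\omega)]$, with $w(x)$ the Gaussian density of $\xi$, so
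\begin{equation}
\Lambda=\Omega\,\Bigl\langle\sqrt{\cos^2\theta+\xi^2\sin^4\theta/(4\omega^2)}\Bigr\rangle .
\end{equation}
For $\Omega\ll\gamma\ll\omega$ the best possible $\tau$-$\theta$ curve has three parts:
\begin{equation}
\max_W\tau\simeq
\begin{cases}
\gamma/(\Omega^2\cos^2\theta), & \omega\cos\theta\gg\gamma,\\[2pt]
\omega/(\sqrt2\,\Omega^2\cos\theta), & \Omega\ll\omega\cos\theta\ll\gamma,\\[2pt]
\sqrt\pi\,\omega^2/\Omega^3, & \omega\cos\theta\ll\Omega .
\end{cases}
\end{equation}
The peak exceeds $1/\Delta(90^\circ)=\sqrt2\,\omega/\Omega^2$ by the factor $\sqrt{\pi/2}\,\omega/\Omega$. It is reached at $\gamma_p=\Omega/\sqrt\pi$, where Eq.~(\ref{eq:opt}) describes diffusion in momentum with a coefficient proportional to $|k|$. For any fixed degeneracy, Eq.~(\ref{eq:size}) gives the peak value
\begin{equation}
\max_W\tau(90^\circ)\simeq\frac{\sqrt2\,\omega^2}{\langle|\xi|^3\rangle-\langle|\xi|\rangle\langle\xi^2\rangle}. \label{eq:peak}
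\end{equation}
By Eq.~(\ref{eq:regime}), this limit holds even for scattering faster than the Larmor precession, as long as $\gamma_p\ll\omega^2/\Omega$. Some such restriction is necessary, since beyond it the ordinary D'yakonov-Perel' time $2\gamma_p/\Omega^2$ is longer.

One can come close to the limit without the special kernel (\ref{eq:opt}). For nondegenerate electrons with the single-rate scattering $W_{kk'}=\Omega\,w_kw_{k'}$, Eq.~(\ref{eq:lower}) gives $\tau(90^\circ)\ge[1-O(\beta)]\,\omega^2/\Omega^3$. No other scattering in the regime (\ref{eq:regime}) can therefore improve on it by more than the factor $\sqrt\pi$. At $\theta=0$ the AMF drops out of $R$, and the same scattering gives a numerical multiple of $1/\Omega$. Turning the electric field in this wire changes the SDT by a factor of order $(\omega/\Omega)^2$, the square of what $\Delta$ suggests.

As an illustration we take the values of Ref.~\cite{cheng}: $\alpha_0=110$~\AA$^2$, $E=1.4\times10^4$~V/cm, $B=2$~T and a temperature of 150~K. With $m^*=0.023m_0$, $|g|=14.3$ and a Maxwellian weight, $\Omega\approx0.096$~meV and $\omega\approx1.66$~meV. At $\theta=90^\circ$ this gives $1/\Delta\approx0.17$~ns, while the leading-order upper limit is about 3.6~ns, at $1/\gamma_p\approx12$~ps. The latter is a limit within the model and not a prediction for a particular sample. We have not evaluated $A$ or identified a material that realizes Eq.~(\ref{eq:opt}). Elliott-Yafet scattering, the energy dependence of $g$ and the Hartree-Fock field at large polarization~\cite{yu} lie outside Eq.~(\ref{eq:bloch}).

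In conclusion, we have bounded the SDT of a weakly polarized Rashba wire from both sides. The standard deviation $\Delta$ guarantees a minimum SDT for all spin-conserving scattering, but does not determine the SDT. In a strong field and in the motional narrowing regime, the maximum is fixed at every angle by the transport measure $\Lambda$ through Eq.~(\ref{eq:main}), and it is attained by an explicit scattering kernel. For nondegenerate electrons and perpendicular fields it equals $\sqrt\pi\,\omega^2/\Omega^3$.

\end{document}
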